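\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\IL}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}

\title[Chain components and locally compact structures]
{Chain components and isomorphism of locally compact metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Malicki's theorem that countable
structures classify every Borel class of locally compact, or even almost
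locally compact, Polish metric structures. In particular, locally compact
Polish metric spaces are classified up to isometry by countable graphs, as
conjectured by Gao and Kechris. The invariant of a structure is a countable
family of chain components of open subsets of its finite powers. Its
completeness follows from one compactness lemma and a back-and-forth argument.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Borel reduction} between equivalence relations $E$ and $F$ on standard
Borel spaces is a Borel mapping $f$ for which $xEy$ is equivalent to
$f(x)Ff(y)$. It turns $F$-classes into complete invariants for $E$. When $F$
can be taken to be isomorphism of countable structures in a countable
signature, $E$ is called \emph{classifiable by countable structures}. Graphs
then suffice as invariants.

Gao and Kechris \cite{GaKe} conjectured that isometry of locally compact Polish
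metric spaces admits such a classification. Malicki \cite[Theorem 4.6]{Ma}
approached the problem through a more general theorem: countable structures
classify the models of any countable theory in the continuous logic $\IL$,
provided that all these models are locally compact. In \cite{Ma2}, he extended
it to \emph{almost locally compact} structures, i.e., those in which the points
with a compact neighborhood are dense. The extension addresses a gap in the
application to isometry, caused by the fact that locally compact spaces do not
form a Borel class.

These two papers share one argument, the only one that we know of. Metric Scott
analysis \cite{BeDoNiTs} shows that an isomorphism class is Borel. By induction
on its Borel rank, Vaught transforms convert it into a so-called AE family of
formulas. A second transfinite induction, based on the study of type spaces in
\cite{HaMaTs}, compares AE families with a hierarchy of hereditarily countable
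invariants. Finally, this hierarchy is to be coded by a countable structure
(see Remark \ref{re:Comparison} about this step).

In this paper, we prove the theorem directly, in the stronger form of
\cite{Ma2} (Theorem \ref{th:Main}), and deduce the conjecture of Gao and
Kechris (Theorem \ref{th:Isometry}). We use no ordinals, type spaces or Baire
category, and no formulas other than atomic ones. Starting with the open
subsets of the powers $M^n$ defined by atomic formulas, we split them into
chain components, use distances from these components to define more open sets,
and repeat. This produces countably many sets, called cells. Near a tuple with
a compact neighborhood, there are cells on which the distances from all cells
are almost constant (Lemma \ref{le:Small}), and this is exactly what a
back-and-forth construction requires. The further results of \cite{Ma}, on
potential Borel complexity and on games, are not considered here.

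Several ideas are borrowed. Chain components are a metric version of Hjorth's
local orbits, which underlie his generalized Scott analysis
\cite[Section 6.2]{Hj}; see also \cite{MI}. The gap found in the proof of Lemma
\ref{le:Small} is modeled on the good pairs of \cite[Section 4]{Ma}, and on
\cite[Lemma 6.2]{HaMaTs}. The back-and-forth follows the usual proof of
uniqueness of separable atomic models in continuous logic, see
\cite{BeBeHeUs}. The simplification comes from forming the components inside
the structure itself, and treating distances from them as new predicates. None
of the results just mentioned is used in the proof.

\section{Notation and basic facts}

Fix a countable signature $L$. As usual, we take $L$ to be relational,
replacing a function $f$ with the predicate $d(f(\bar x),y)$, and we count the
metric $d$ among the predicates. A \emph{Polish metric structure} $M$ is a
nonempty complete separable metric space with a continuous function
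$P^M\colon M^k\to\RR$ for each $k$-ary $P\in L$. The signature also prescribes
bounds and moduli of continuity, but they will play no role. An isomorphism is
a bijection preserving all predicates. By $\At_n$ we denote the countable set
of \emph{atomic formulas} $P(x_{i_1},\dots,x_{i_k})$ with $i_1,\dots,i_k<n$.
Every $\phi\in\At_n$ defines a continuous function $\phi^M\colon M^n\to\RR$.

We use the standard Borel space $\Mod(L)$ from \cite{BeDoNiTs,Ma}. Its elements
are structures $M$ with a distinguished sequence that is \emph{tail-dense},
i.e., has all its tails dense; they are coded by the values of the predicates
on this sequence. We regard $\bar s\in\NN^n$ as the corresponding tuple in $M$,
so that $\NN^n$ is dense in $M^n$. All we need to know about the Borel
structure is that the functions $M\mapsto\phi^M(\bar s)$, for $\phi\in\At_n$
and $\bar s\in\NN^n$, are Borel. The models of a countable $\IL$-theory $T$
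form a Borel set $\Mod(T)\subseteq\Mod(L)$.

Following \cite{Ma}, we compare tuples $\bar a\in M^n$, $\bar b\in M^m$ on
their common coordinates:
\[
d(\bar a,\bar b)=\max\{d(a_i,b_i): i<\min(m,n)\},
\]
where $\max\emptyset=0$. For nonempty $W\subseteq M^m$, put
$d(\bar a,W)=\inf_{\bar b\in W}d(\bar a,\bar b)$. The function $d(\cdot,W)$ is
$1$-Lipschitz on every $M^n$, and for $n\geq m$ it depends only on the first
$m$ coordinates. If $W$ is open, then
\begin{equation}\label{eq:Inf}
d(\bar a,W)=\inf\{d(\bar a,\bar s):\bar s\in\NN^m,\ \bar s\in W\}.
\end{equation}

Let $O\subseteq M^n$ be open, and let $\delta>0$. A \emph{$\delta$-chain in
$O$} is a finite sequence of elements of $O$ whose consecutive terms are at
distance less than $\delta$. Being joined by such a chain is an equivalence
relation on $O$, and its classes are the \emph{$\delta$-components} of $O$.
They are nonempty and open, so each of them contains a tuple from $\NN^n$. A
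\emph{rational interval} is an interval $(p,q)$ with rational $p<q$.

Two classical facts will be used, only to put the final statements in their
customary form.
\begin{enumerate}
\item[(F1)] For every countable relational signature, isomorphism of classical
structures with universe $\NN$ is Borel reducible to isomorphism of graphs on
$\NN$ (see \cite{FrSt} or \cite[Theorem 13.1.2]{Gao}).
\item[(F2)] (Kuratowski--Ryll-Nardzewski, \cite[Theorem 12.13]{Ke}.) Let
$\KK(X)$ be the Effros Borel space of closed subsets of a nonempty Polish space
$X$. There are Borel mappings $e_k\colon\KK(X)\to X$, $k\in\NN$, such that
$\{e_k(K):k\in\NN\}$ is a dense subset of $K$ for every nonempty $K\in\KK(X)$.
\end{enumerate}

\section{Cells}

In this section, $M\in\Mod(L)$ is arbitrary. The \emph{tests}, \emph{boxes} and
\emph{cells} of $M$ form the smallest collections such that, for every
$n\geq1$:
\begin{itemize}
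\item the functions $\phi^M$, for $\phi\in\At_n$, and $d(\cdot,W)$, for $W$ a
cell of any arity, are tests on $M^n$;
\item if $f_j$, $j<k$, are finitely many tests on $M^n$, and $I_j$ are rational
intervals, then $\bigcap_{j<k}f_j^{-1}(I_j)$ is a box in $M^n$ (for $k=0$, this
is $M^n$);
\item for $\delta\in\QQ^+$, every $\delta$-component of a box in $M^n$ is a
cell of arity $n$.
\end{itemize}
Tests are continuous, and boxes and cells are open. Boxes in $M^n$ are closed
under finite intersections, and every box is a union of cells.

\begin{lemma}\label{le:List}
One can assign to every $M\in\Mod(L)$ a list $(U^M_i)_{i\in\NN}$ of all its
cells, each repeated infinitely often, so that the arity $n_i$ of $U^M_i$ does
not depend on $M$, and the sets $\{M:\bar u\in U^M_i\}$,
$\bar u\in\NN^{n_i}$, are Borel.
\end{lemma}

\begin{proof}
Define recursively a \emph{name} of arity $n$ to be a finite expression
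\[
t=\big(\bar s,\delta,(g_j,I_j)_{j<k}\big),
\]
where $\bar s\in\NN^n$, $\delta\in\QQ^+$, each $I_j$ is a rational interval,
and each $g_j$ is either a formula in $\At_n$ or a previously formed name of
any arity. There are countably many names.

We interpret $t$ in $M$ as follows. Let $f_j\colon M^n\to\RR$ be $g_j^M$ if
$g_j$ is a formula, and $d(\cdot,g_j^M)$ if $g_j$ is a name. Let $O$ be
$\bigcap_{j<k}f_j^{-1}(I_j)$ if this set contains $\bar s$, and $M^n$
otherwise. Let $t^M$ be the $\delta$-component of $O$ containing $\bar s$. By
induction, every $t^M$ is a cell, and, since each cell of arity $n$ contains a
tuple from $\NN^n$, every cell is of this form.

We check by induction on $t$ that, for $\bar u\in\NN^n$, the condition
$\bar u\in t^M$ is Borel in $M$. By \eqref{eq:Inf} and the inductive
hypothesis, the values $f_j(\bar v)$, $\bar v\in\NN^n$, are Borel functions of
$M$. Hence, the conditions $\bar v\in O$ are Borel. Now $\bar u\in t^M$ iff
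some $\delta$-chain in $O$ joins $\bar s$ to $\bar u$. As $O$ is open, and the
inequalities defining a chain are strict, the intermediate terms can be moved
into $\NN^n$. So only countably many chains need to be considered, and the
condition is Borel.

Finally, fix a list $(t_i)$ in which every name appears infinitely often, and
put $U^M_i=t_i^M$.
\end{proof}

The invariant of $M$ records which values the tests take on the cells. It is
the classical structure $C_M$ with universe $\NN$, and the following relations,
for $n\geq 1$, atomic formulas $\phi$, and rational intervals $I$:
\begin{itemize}
\item $A_n(i)$ iff $n_i=n$,
\item $R_{\phi,I}(i)$ iff $\phi\in\At_{n_i}$, and $\phi^M(\bar a)\in I$ for
some $\bar a\in U^M_i$,
\item $S_I(i,j)$ iff $d(\bar a,U^M_j)\in I$ for some $\bar a\in U^M_i$.
\end{itemize}

\begin{proposition}\label{pr:Invariant}
The mapping $M\mapsto C_M$ is Borel on $\Mod(L)$, and $M\cong N$ implies
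$C_M\cong C_N$.
\end{proposition}

\begin{proof}
Cells are open and tests are continuous, so the witnesses $\bar a$ above can be
taken from $\NN^{n_i}$. Thus, the mapping is Borel by Lemma \ref{le:List} and
\eqref{eq:Inf}.

The definition of cells does not mention the distinguished sequence. Therefore
an isomorphism $\pi\colon M\to N$, applied coordinatewise, induces a bijection
between the cells of $M$ and those of $N$. Every cell is listed infinitely
often, so there is a permutation $\sigma$ of $\NN$ with
$\pi(U^M_i)=U^N_{\sigma(i)}$ for all $i$. As $\pi$ preserves arities, atomic
formulas and distances, $\sigma$ is an isomorphism from $C_M$ to $C_N$.
\end{proof}

\section{Locally compact structures}

Call a cell $U$ of $M$ \emph{$\epsilon$-small} if
\[
|d(\bar a,W)-d(\bar b,W)|\leq\epsilon
\quad\text{for all }\bar a,\bar b\in U\text{ and all cells }W\text{ of }M.
\]
This is not a bound on the diameter of $U$. For example, all cells of a circle
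are invariant under rotations, so the whole circle is an $\epsilon$-small cell
for every $\epsilon$. Compactness enters the proof only through the next lemma.

\begin{lemma}\label{le:Small}
Suppose that $\bar a\in M^n$, $n\geq1$, has a compact neighborhood. Then, for
every $\epsilon>0$, there is an $\epsilon$-small cell containing $\bar a$.
\end{lemma}

\begin{proof}
Fix a rational $0<\delta\leq\epsilon/2$ such that the closed ball of radius
$2\delta$ around $\bar a$ in $M^n$ is compact. For $\bar b\in M^n$, put
\[
h(\bar b)=\sup\{|d(\bar a,W)-d(\bar b,W)|: W\text{ is a cell}\}.
\]
Then $h(\bar a)=0$, and $h$ is $1$-Lipschitz, so the set
\[
K=\{\bar b\in M^n: d(\bar a,\bar b)\leq2\delta,\ h(\bar b)\geq\delta\}
\]
is compact. For every $\bar b\in K$, some test takes different values at
$\bar a$ and $\bar b$, so there are disjoint boxes $O_{\bar b}\ni\bar a$ and
$O'_{\bar b}\ni\bar b$. Cover $K$ by finitely many $O'_{\bar b}$, and intersect
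the corresponding $O_{\bar b}$. This gives a box $O\ni\bar a$ disjoint from
$K$.

We show that the values of $h$ on $O$ have a gap:
\begin{equation}\label{eq:Gap}
\text{if }\bar b\in O\text{ and }h(\bar b)>\delta,
\text{ then }h(\bar b)\geq2\delta.
\end{equation}
Indeed, choose a cell $W_0$ with $|d(\bar a,W_0)-d(\bar b,W_0)|>\delta$.
Confining $d(\cdot,W_0)$ to a short rational interval around $d(\bar b,W_0)$,
we get a box $O'$ with $\bar b\in O'\subseteq O$ on which $h>\delta$. Let $W$
be a cell with $\bar b\in W\subseteq O'$. Since $W$ misses $K$, and $h>\delta$
on $W$, all elements of $W$ are at distance more than $2\delta$ from $\bar a$.
Hence,
\[
h(\bar b)\geq d(\bar a,W)-d(\bar b,W)=d(\bar a,W)\geq2\delta.
\]

Let $U$ be the $\delta$-component of $O$ containing $\bar a$. Along a
$\delta$-chain in $O$ starting at $\bar a$, the function $h$ starts at $0$, and
changes by less than $\delta$ at each step. By \eqref{eq:Gap}, it never exceeds
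$\delta$. Thus, $h\leq\delta$ on $U$, and the cell $U$ is $2\delta$-small.
\end{proof}

\begin{proposition}\label{pr:Complete}
Suppose that $M,N\in\Mod(L)$ are almost locally compact, and $C_M\cong C_N$.
Then $M\cong N$.
\end{proposition}

\begin{proof}
Fix an isomorphism $\sigma\colon C_M\to C_N$, and write $U_i=U^M_i$,
$V_i=U^N_{\sigma(i)}$. These sequences list all cells of $M$ and $N$,
respectively, and $U_i$, $V_i$ have the same arity $n_i$. Subsets of $\RR$
meeting the same rational intervals have the same closure, so, for all $i,j$
and $\phi\in\At_{n_i}$,
\begin{align}
\overline{\phi^M(U_i)}&=\overline{\phi^N(V_i)},\label{eq:Atomic}\\
\overline{\{d(\bar a,U_j):\bar a\in U_i\}}
&=\overline{\{d(\bar b,V_j):\bar b\in V_i\}}.\label{eq:Dist}
\end{align}
For $n\geq0$, $\bar a\in M^n$ and $\bar b\in N^n$, put
\[
\partial(\bar a,\bar b)=\sup_j|d(\bar a,U_j)-d(\bar b,V_j)|.
\]

\begin{claim}
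If $\partial(\bar a,\bar b)<\epsilon$ and $c\in M$, then there are
$\bar a'\in M^{n+1}$, $\bar b'\in N^{n+1}$ with
\[
d(\bar ac,\bar a')<\epsilon,\qquad d(\bar b,\bar b')<\epsilon,\qquad
\partial(\bar a',\bar b')<\epsilon/2.
\]
The same holds with the roles of $M$ and $N$ exchanged.
\end{claim}

Tuples with a compact neighborhood are dense in $M^{n+1}$, so we can pick such
a tuple $\bar a'$ with $d(\bar ac,\bar a')<\epsilon-\partial(\bar a,\bar b)$.
By Lemma \ref{le:Small}, it belongs to an $\epsilon/3$-small cell $U_i$. Then
\[
d(\bar b,V_i)\leq d(\bar a,U_i)+\partial(\bar a,\bar b)
\leq d(\bar a,\bar a')+\partial(\bar a,\bar b)<\epsilon,
\]
so there is $\bar b'\in V_i$ with $d(\bar b,\bar b')<\epsilon$. For every $j$,
both $d(\bar a',U_j)$ and $d(\bar b',V_j)$ belong to the set \eqref{eq:Dist},
whose diameter is at most $\epsilon/3$. Hence,
$\partial(\bar a',\bar b')\leq\epsilon/3$. The situation is symmetric in $M$
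and $N$, so the claim is proved.

Let $(p_k)$, $(q_k)$ be tail-dense sequences in $M$, $N$, respectively. Start
with the empty tuples, for which $\partial=0$, and apply the claim repeatedly.
At step $n$, use $\epsilon=2^{-n}$, with $c=p_k$ if $n=2k$, and $c=q_k$ if
$n=2k+1$. We obtain $\bar a^n\in M^n$, $\bar b^n\in N^n$ such that
\[
\partial(\bar a^n,\bar b^n)<2^{-n},\qquad
d(\bar a^n,\bar a^{n+1})<2^{-n},\qquad
d(\bar b^n,\bar b^{n+1})<2^{-n}.
\]
By completeness, the limits $a_i=\lim_na^n_i$ and $b_i=\lim_nb^n_i$ exist.
Moreover, $d(a_{2k},p_k)$ and $d(b_{2k+1},q_k)$ are at most $2^{1-2k}$, so
$(a_i)$ is dense in $M$, and $(b_i)$ is dense in $N$.

Fix $m\geq1$ and $\phi\in\At_m$, and put $\bar a=(a_i)_{i<m}$,
$\bar b=(b_i)_{i<m}$. Let $I$ be a rational interval containing
$\phi^M(\bar a)$. Since $(\phi^M)^{-1}(I)$ is a box in $M^m$, there is a cell
$U_j\ni\bar a$ with $\phi^M(U_j)\subseteq I$. We have
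\[
d(\bar b,V_j)=\lim_nd(\bar b^n,V_j)=\lim_nd(\bar a^n,U_j)=d(\bar a,U_j)=0.
\]
Thus, $\bar b\in\overline{V_j}$, and $\phi^N(\bar b)\in\overline I$ by
continuity and \eqref{eq:Atomic}. As $I$ can be arbitrarily short,
$\phi^M(\bar a)=\phi^N(\bar b)$.

In particular, $d(a_i,a_j)=d(b_i,b_j)$ for all $i,j$, so $a_i\mapsto b_i$ is a
well-defined isometry between dense subsets of $M$ and $N$. It extends to an
isometry of $M$ onto $N$, which preserves all predicates by continuity.
\end{proof}

\begin{theorem}\label{th:Main}
Let $L$ be a countable signature. There is a Borel mapping $M\mapsto G_M$ from
$\Mod(L)$ to graphs on $\NN$ such that
\[
M\cong N\quad\text{iff}\quad G_M\cong G_N
\]
for all almost locally compact $M,N\in\Mod(L)$. Consequently, countable
structures classify isomorphism on every Borel class of such structures. This
applies, in particular, to $\Mod(T)$ for every countable $\IL$-theory $T$ that
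has only locally compact models.
\end{theorem}

\begin{proof}
Compose $M\mapsto C_M$ with the reduction given by (F1), and apply Propositions
\ref{pr:Invariant} and \ref{pr:Complete}.
\end{proof}

As in \cite{GaKe}, we view Polish metric spaces as elements of $\KK(\UU)$,
where $\UU$ is the Urysohn space. The reduction below is defined on the whole
of $\KK(\UU)$, so it does not matter that the locally compact spaces form a
non-Borel set.

\begin{theorem}\label{th:Isometry}
There is a Borel mapping from $\KK(\UU)$ to graphs on $\NN$ that reduces
isometry of almost locally compact spaces, and so of locally compact spaces, to
graph isomorphism.
\end{theorem}

\begin{proof}
Let $L=\{d\}$. Equip each nonempty $K\in\KK(\UU)$ with the bounded metric
$d/(1+d)$. This changes neither the topology, nor completeness, nor the
relation of isometry. Listing each of the points $e_k(K)$ from (F2) infinitely
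often, in a fixed pattern, gives a Borel mapping $K\mapsto M_K\in\Mod(L)$.
Send $K$ to $C_{M_K}$, and send the empty space to the structure with all
relations empty, which is not isomorphic to any $C_M$. Now apply Propositions
\ref{pr:Invariant} and \ref{pr:Complete}, and (F1).
\end{proof}

\begin{remark}\label{re:Comparison}
It is essential that the invariants are compared up to isomorphism, rather than
equality. Suppose that every $M$ is assigned, in a Borel way, a sequence in a
fixed standard Borel space. Equality of the ranges of these sequences is a
Borel relation. It therefore differs from isomorphism already on countable
graphs with the discrete metric, where isomorphism is not Borel \cite{FrSt}.
This bears on the proof of \cite[Theorem 4.6]{Ma}, as written in the arXiv
version and repeated in \cite{Ma2}. The countable structure defined there is
determined by its universe, which is such a range, and is the same for
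isomorphic structures. So, read literally, it cannot be a complete invariant in
general. In the present construction, the cells of $M$ and $N$ are matched only
after an isomorphism $C_M\to C_N$ has been chosen.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BeBeHeUs} I. Ben Yaacov, A. Berenstein, C. W. Henson, A. Usvyatsov,
\emph{Model theory for metric structures}, in: Model theory with applications
to algebra and analysis, Vol. 2, London Math. Soc. Lecture Note Ser. 350,
Cambridge University Press, 2008, 315--427.

\bibitem{BeDoNiTs} I. Ben Yaacov, M. Doucha, A. Nies, T. Tsankov,
\emph{Metric Scott analysis}, Adv. Math. 318 (2017), 46--87.

\bibitem{FrSt} H. Friedman, L. Stanley, \emph{A Borel reducibility theory for
classes of countable structures}, J. Symbolic Logic 54 (1989), 894--914.

\bibitem{Gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2008.

\bibitem{GaKe} S. Gao, A. S. Kechris, \emph{On the classification of Polish
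metric spaces up to isometry}, Mem. Amer. Math. Soc. 161 (2003).

\bibitem{HaMaTs} A. Hallb\"ack, M. Malicki, T. Tsankov, \emph{Continuous logic
and Borel equivalence relations}, J. Symbolic Logic,
DOI:10.1017/jsl.2022.48; arXiv:2109.08559.

\bibitem{Hj} G. Hjorth, \emph{Classification and Orbit Equivalence Relations},
Math. Surveys Monogr. 75, American Mathematical Society, 2000.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Grad. Texts in Math. 156, Springer, 1995.

\bibitem{MI} B. Majcher-Iwanow, \emph{Local operations and eventually open
actions}, arXiv:1003.3258.

\bibitem{Ma} M. Malicki, \emph{Isomorphism of locally compact Polish metric
structures}, J. Symbolic Logic 89 (2024), no. 2; arXiv:2209.05903.

\bibitem{Ma2} M. Malicki, \emph{Isomorphism of almost locally compact Polish
metric structures}, arXiv:2508.07765.

\end{thebibliography}

\end{document}
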